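\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\spec}{\mathrm{spec}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{{\Large\bf A short proof of the spectral mapping theorem\\ for twisted Szegedy walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
We give a short proof of the theorem of Higuchi, Konno, Sato and Segawa that determines the eigenvalues and eigenspaces of a twisted Szegedy walk from those of its discriminant.
First, we show that the boundary operator maps each eigenspace of the walk onto an eigenspace of the discriminant.
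This takes a few lines and makes no exception of the eigenvalues $\pm1$.
Secondly, we read off the multiplicities and the normalized eigenvectors.
Finally, we recover two applications to the Grover walk: the description of its additional eigenvectors by cycles, and localization on crystal lattices.
\end{small}

\section{Introduction}
The Grover walk \cite{Wat} and the Szegedy walk \cite{Sze} are discrete-time quantum walks whose time evolution is a product of two reflections.
Higuchi, Konno, Sato and Segawa \cite{HKSS} twisted the Szegedy walk by a $1$-form, so that the class also contains the Fourier transform of the Grover walk on a crystal lattice.
Their main theorem \cite[Proposition~1]{HKSS} expresses all eigenvalues and eigenspaces of the twisted walk $U$ on a finite graph in terms of a self-adjoint operator $T$ on the vertices.
It is known as the spectral mapping theorem, and their asymptotic results are built on it.

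In this paper we prove that theorem in full (Theorem~\ref{main}) from one statement about the boundary operator $d_A$ (Lemma~\ref{onto}):
\[ d_A\big(\ker(U-\lambda)\big)=\ker(T-\mathrm{Re}\,\lambda)\qquad\text{whenever } |\lambda|=1. \]
The reason is that $d_A$ intertwines the real part of $U$ with $T$, while the coin exchanges the eigenspaces of $\lambda$ and $\bar\lambda$ without changing their images under $d_A$.
Rank--nullity then gives every multiplicity before any eigenvector has been written down.

Several proofs are known.
The original one constructs invariant subspaces of dimension one and two, in the manner of \cite{Sze}; see also Godsil's approach as presented in \cite{Zhan}.
Matsue, Ogurisu and Segawa \cite{MOS} use the generalized eigenspaces of a companion operator, and \cite{HSS} extends the theorem to arbitrary Hilbert spaces by a decomposition into invariant subspaces.
The determinant formula of Konno and Sato \cite{KS} gives the eigenvalues of the Grover walk, but not its eigenspaces.
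The simplest complete treatment we know of, and the closest to ours, is due to Tanaka \cite{Tan}.
He introduces a second boundary operator and a second discriminant, writes $U$ as a $2\times2$ block operator, and uses the relations among the four blocks.
For $\lambda\ne\pm1$ he solves the block eigenvalue equation to find the eigenspaces, and uses Schur factorizations to find the spectrum.
A different argument covers $\lambda=\pm1$.
Our proof needs no second discriminant, block operator, inversion or determinant, and it does not solve the eigenvalue equation.
It treats $\lambda=\pm1$ separately only in the explicit formulas, where the statement itself does.
It also gives the spectrum in infinite dimensions (Remark~\ref{infinite}).

The ingredients of Lemma~\ref{onto} are not new.
That the real part of $U$ commutes with both reflections belongs to the classical theory of two projections \cite{Dav,Hal}.
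This fact and the chiral symmetry that exchanges $\lambda$ and $\bar\lambda$ both appear in \cite{Tan}, and $d_A$ is applied to eigenvectors of $U$ already in \cite{HSS}.
What we have not found in earlier work is the direct deduction of surjectivity from these facts, for all $\lambda$ at once.

We also give brief proofs of two applications, Theorems~1 and~2 of \cite{HKSS} (Theorems~\ref{cycles} and~\ref{loc} below).
The second is obtained without the stationary phase method and without the non-degeneracy assumption made in \cite{HKSS}.
Its proof follows the known link between eigenvectors and localization; see Segawa and Suzuki \cite{SS}.
The results of \cite{HKSS} on linear spreading and limit densities are separate from these and are not treated here.

Section~2 defines the walk, proves the spectral mapping theorem and specializes it to the Grover walk.
Section~3 deals with crystal lattices, and Sect.~4 gives three examples.

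\section{Twisted Szegedy walks and their discriminants}
\subsection{Definition of the walk}
Let $G=(V,E)$ be a finite connected graph with at least one edge; loops and multiple edges are allowed.
Every edge, including a loop, gives two mutually inverse arcs $e\neq\bar e$.
We write $D$ for the set of arcs, $o(e)$ for the origin of $e$, and $t(e)=o(\bar e)$ for its terminus.
Fix a \emph{weight} $w:D\to\mathbb{C}\smallsetminus\{0\}$ and a \emph{$1$-form} $\theta:D\to\mathbb{R}$, that is,
\[ \sum_{e:\,o(e)=v}|w(e)|^2=1\quad(v\in V),\qquad \theta(\bar e)=-\theta(e)\quad(e\in D). \]

\begin{definition}\label{walk}
The boundary operator $d_A:\ell^2(D)\to\ell^2(V)$ and the shift $S$ on $\ell^2(D)$ are given by
\[ (d_A\psi)(v)=\sum_{e:\,o(e)=v}\overline{w(e)}\,\psi(e),\qquad (S\psi)(e)=\mathrm{e}^{-i\theta(e)}\psi(\bar e). \]
Put $d_B=d_AS$. The \emph{coin} $C$, the \emph{twisted Szegedy walk} $U$ and its \emph{discriminant} $T$ are
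\[ C=2d_A^*d_A-I,\qquad U=SC,\qquad T=d_Ad_B^*=d_ASd_A^*. \]
\end{definition}

Since $(d_A^*f)(e)=w(e)f(o(e))$, we have $d_Ad_A^*=I$.
Hence $C$ is a self-adjoint unitary operator with $d_AC=d_A$ and $Cd_A^*=d_A^*$.
The shift interchanges $\delta_e$ and $\mathrm{e}^{i\theta(e)}\delta_{\bar e}$.
So it is also self-adjoint and unitary, and each of its eigenspaces
\[ \cH_\pm=\ker(S\mp I)=\mathrm{ran}(I\pm S)=\mathrm{span}\{\delta_e\pm\mathrm{e}^{i\theta(e)}\delta_{\bar e}:e\in D\} \]
has dimension $|E|$.
Thus $U$ is unitary, and $T$ is self-adjoint with $\|T\|\le1$.

\subsection{The spectral map}
Let $\varphi(z)=(z+z^{-1})/2$. For $\lambda$ on the unit circle, put
\[ \cE_\lambda=\ker(U-\lambda),\qquad \cK_\lambda=\ker(T-\varphi(\lambda)),\qquad \cM_\lambda=\cE_\lambda\cap\ker d_A. \]

\begin{lemma}\label{onto}
For every $\lambda$ on the unit circle, $\cE_{\bar\lambda}=C\cE_\lambda$ and $d_A\cE_\lambda=\cK_\lambda$.
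\end{lemma}
\begin{proof}
The first claim follows from $CUC=U^{-1}$.
Next, $(SC+CS)d_A^*=(I+C)Sd_A^*=2d_A^*T$. This identity and its adjoint say that
\begin{equation}\label{inter}
\varphi(U)\,d_A^*=d_A^*\,T,\qquad d_A\,\varphi(U)=T\,d_A.
\end{equation}
So $d_A$ maps $\cN=\ker(\varphi(U)-\varphi(\lambda))$ into $\cK_\lambda$, and $d_A^*$ maps $\cK_\lambda$ into $\cN$.
As $d_Ad_A^*=I$, we get $d_A\cN=\cK_\lambda$.
Since $U$ is diagonalizable, $\cN=\cE_\lambda+\cE_{\bar\lambda}=\cE_\lambda+C\cE_\lambda$.
Now $d_AC=d_A$ gives $d_A\cN=d_A\cE_\lambda$.
\end{proof}

\begin{theorem}[{\cite[Proposition~1]{HKSS}}]\label{main}
Let $m_{\pm1}=\dim\ker(T\mp I)$ and $M_{\pm1}=|E|-|V|+m_{\pm1}$.
\begin{enumerate}
\item Eigenvalues:
We have $M_{\pm1}\ge0$ and, with multiplicities,
\[ \spec(U)=\varphi^{-1}(\spec(T))\cup\{1\}^{M_1}\cup\{-1\}^{M_{-1}}, \]
where the first term contains each $\lambda$ exactly $\dim\cK_\lambda$ times.
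The last two terms correspond to the spaces $\cM_{\pm1}=\ker d_A\cap\cH_\mp$, of dimension $M_{\pm1}$, and $\cM_\lambda=\{0\}$ for $\lambda\ne\pm1$.
\item Eigenspaces:
For $\lambda=\mathrm{e}^{i\phi}$ and $\nu\in\cK_\lambda$, put
\[ J_\lambda\nu=
\begin{cases}
d_A^*\nu & \text{if }\lambda=\pm1,\\[1mm]
\dfrac{1}{\sqrt2\,|\sin\phi|}\,(I-\lambda S)\,d_A^*\nu & \text{otherwise.}
\end{cases} \]
Then $J_\lambda$ is an isometry and $\cE_\lambda=J_\lambda\cK_\lambda\oplus\cM_\lambda$.
The space $\cL=d_A^*(\ell^2(V))+d_B^*(\ell^2(V))$ satisfies
\[ \cL=\bigoplus_\lambda J_\lambda\cK_\lambda,\qquad \cL^\perp=\ker d_A\cap\ker d_B=\cM_1\oplus\cM_{-1}. \]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Lemma~\ref{onto} and rank--nullity give
\begin{equation}\label{mult}
\dim\cE_\lambda=\dim\cK_\lambda+\dim\cM_\lambda.
\end{equation}
On $\ker d_A$ we have $U=-S$. Hence $\cM_{\pm1}=\ker d_A\cap\cH_\mp$, and all other $\cM_\lambda$ vanish.
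The space $d_A\cH_\mp$ is the range of $R=d_A(I\mp S)$, and
\begin{equation}\label{gram}
RR^*=2(I\mp T).
\end{equation}
So it has dimension $|V|-m_{\pm1}$, and $\dim\cM_{\pm1}=|E|-(|V|-m_{\pm1})=M_{\pm1}$.

(2) Given $\nu\in\cK_\lambda$, take $\psi\in\cE_\lambda$ with $d_A\psi=\nu$ by Lemma~\ref{onto}. Since $C=SU$,
\[ 2d_A^*\nu=\psi+C\psi=(I+\lambda S)\psi,\qquad\text{where } C\psi\in\cE_{\bar\lambda}. \]
If $\lambda=\pm1$, this shows that $d_A^*\nu\in\cE_\lambda$.
Otherwise we apply $I-\lambda S$ and obtain $2(I-\lambda S)d_A^*\nu=(1-\lambda^2)\psi\in\cE_\lambda$.
In this case $|1-\lambda^2|=2|\sin\phi|$, and $\|\psi\|=\sqrt2\,\|\nu\|$ because $\psi\perp C\psi$.
In both cases, $J_\lambda$ maps $\cK_\lambda$ isometrically into $\cE_\lambda$.

By their formulas, $J_\lambda\cK_\lambda\subset\cL$ and $\cM_\lambda\subset\ker d_A\cap\ker d_B=\cL^\perp$.
So these two subspaces of $\cE_\lambda$ are orthogonal, and by Eq.~(\ref{mult}) they span it.
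Since the $\cE_\lambda$ span $\ell^2(D)$, the $J_\lambda\cK_\lambda$ span all of $\cL$, and the $\cM_\lambda$ span all of $\cL^\perp$.
\end{proof}

In \cite{HKSS} the multiplicities are written as $\max\{0,M_{\pm1}\}$; by part (1) this is the same number.

\begin{remark}\label{infinite}
The same argument gives the spectrum in the setting of \cite{HSS,Tan}, where $d_A$ is any operator between Hilbert spaces with $d_Ad_A^*=I$ and $S$ is any self-adjoint unitary operator.
Let $B$ be a point or an open arc of the unit circle.
Let $\cE_B$ and $\cK_B$ be the spectral subspaces of $U$ for $B$ and of $T$ for $\varphi(B)$.
The relations (\ref{inter}) pass to spectral projections, and the spectral subspace of $\varphi(U)$ for $\varphi(B)$ is $\cE_B+C\cE_B$.
So the proof of Lemma~\ref{onto} gives $d_A\cE_B=\cK_B$.
Taking $B$ to be a point shows that Eq.~(\ref{mult}) still holds.

If $\cK_B=\{0\}$, then $U=-S$ on the $U$-invariant space $\cE_B\subset\ker d_A$.
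Thus $U^2=I$ there, and $\cE_B$ is the sum of those $\cM_{\pm1}$ for which $\pm1\in B$.
Hence $\cE_B$ vanishes if and only if $\cK_B$ and all $\cM_\lambda$ with $\lambda\in B$ vanish.
Applying this to small arcs around each point, we obtain, as sets,
\[ \spec(U)=\varphi^{-1}(\spec(T))\cup\{\lambda=\pm1:\cM_\lambda\ne\{0\}\}. \]
\end{remark}

\subsection{The space $\cL^\perp$ for the Grover walk}
The \emph{Grover walk} is the case $w(e)=1/\sqrt{\deg(o(e))}$ and $\theta=0$.
Here $\cM_{\pm1}$ consists of the functions $\psi$ such that
\begin{equation}\label{flow}
\psi(\bar e)=\mp\psi(e)\quad(e\in D),\qquad \sum_{e:\,o(e)=v}\psi(e)=0\quad(v\in V).
\end{equation}
A \emph{cycle} is a closed path without repeated vertices or edges; loops and pairs of parallel edges count as cycles.
A \emph{dumbbell} is a closed path $(c_1,p,c_2,p^{-1})$, where $c_1$ and $c_2$ are distinct odd cycles with at most one common vertex, and $p$ is a simple path between them that meets them only at its ends.
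If the cycles touch, $p$ is empty.
For a closed path $c=(e_1,\dots,e_n)$, put
\[ \gamma(c)=\sum_{j=1}^n(\delta_{e_j}-\delta_{\bar e_j}),\qquad \tau(c)=\sum_{j=1}^n(-1)^j(\delta_{e_j}+\delta_{\bar e_j}). \]
The proof below is the standard description of the circuits of a signed graph; see \cite{Zas}.

\begin{theorem}[{\cite[Theorem~1]{HKSS}}]\label{cycles}
For the Grover walk, $\cM_1$ contains $\gamma(c)$ for every closed path $c$, and is spanned by those for which $c$ is a cycle.
The space $\cM_{-1}$ contains $\tau(c)$ for every closed path $c$ of even length, and is spanned by those for which $c$ is an even cycle or a dumbbell.
Moreover,
\[ \dim\cM_1=|E|-|V|+1,\qquad \dim\cM_{-1}=|E|-|V|+\mathbf{1}_{\{G\text{ is bipartite}\}}. \]
\end{theorem}
\begin{proof}
By Eq.~(\ref{gram}), $Tf=\pm f$ if and only if $Sd_A^*f=\pm d_A^*f$.
This means that $g=f/\sqrt{\deg}$ satisfies $g(t(e))=\pm g(o(e))$ for all $e$.
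As $G$ is connected, $m_1=1$ and $m_{-1}=\mathbf{1}_{\{G\text{ is bipartite}\}}$, so Theorem~\ref{main} gives the dimensions.

In $\gamma(c)$, and in $\tau(c)$ when $n$ is even, the arcs $\bar e_j$ and $e_{j+1}$ have the same origin and occur with opposite signs (indices are taken modulo $n$).
So these vectors satisfy Eq.~(\ref{flow}).

For the spanning statements we use induction on the size of the support.
Let $0\ne\psi\in\cM_{\pm1}$, and let $H$ be a component of the graph formed by the edges on which $\psi$ is non-zero.
It suffices to find one of the listed generators supported in $H$, since subtracting a suitable multiple of it shrinks the support of $\psi$.
By Eq.~(\ref{flow}), $H$ has no vertex of degree one, so it contains a cycle.
This settles $\cM_1$.

For $\cM_{-1}$, suppose that $H$ contains neither an even cycle nor a dumbbell.
Then any two distinct cycles $c,c'$ of $H$ are odd and share at least two vertices.
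Some segment of $c'$ therefore joins two distinct vertices of $c$ and is otherwise disjoint from $c$.
With one of the two parts of $c$ between these vertices it forms an even cycle, which is impossible.
So $H$ has only one cycle and, having no vertex of degree one, equals this odd cycle.
But by Eq.~(\ref{flow}) the values of $\psi$ alternate in sign along it, so they vanish.
This contradicts the choice of $H$.
\end{proof}

\section{Application to crystal lattices}
\subsection{Setting}
Let $G^{(o)}=(V^{(o)},E^{(o)})$ be a finite connected graph with arc set $D^{(o)}$, and let $\hat\theta:D^{(o)}\to\mathbb{Z}^d$ satisfy $\hat\theta(\bar e)=-\hat\theta(e)$.
The associated covering graph $G$ has vertex set $\mathbb{Z}^d\times V^{(o)}$ and arc set $\mathbb{Z}^d\times D^{(o)}$, with
\[ o(x,e)=(x,o(e)),\qquad \overline{(x,e)}=(x+\hat\theta(e),\bar e). \]
Every crystal lattice with quotient $G^{(o)}$ takes this form once a basis of its period lattice is chosen.
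From now on, $U$ is the Grover walk on $G$, given by the formulas of Definition~\ref{walk}.

\begin{definition}
For an initial state $\Psi_0$ of norm one, let $\mu_n(x)=\sum_{e\in D^{(o)}}|(U^n\Psi_0)(x,e)|^2$.
\emph{Localization} means that $\limsup_{n\to\infty}\mu_n(x)>0$ for some $x\in\mathbb{Z}^d$.
\end{definition}

For $k\in[0,2\pi)^d$, let $U_k$ be the twisted Szegedy walk on $G^{(o)}$ with $w(e)=1/\sqrt{\deg(o(e))}$ and $\theta(e)=\langle k,\hat\theta(e)\rangle$, and let $T_k$ be its discriminant.
The Fourier transform
\[ \widetilde\psi(k,e)=\sum_{x\in\mathbb{Z}^d}\psi(x,e)\,\mathrm{e}^{i\langle k,x\rangle} \]
is a unitary map onto $L^2([0,2\pi)^d;\ell^2(D^{(o)}))$, taken with normalized Lebesgue measure.
The coin of $G$ acts on the variable $e$ alone.
The shift $\psi(x,e)\mapsto\psi(x+\hat\theta(e),\bar e)$ becomes $\widetilde\psi(k,e)\mapsto\mathrm{e}^{-i\langle k,\hat\theta(e)\rangle}\widetilde\psi(k,\bar e)$.
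Hence, as in \cite{HKSS},
\begin{equation}\label{fourier}
\widetilde{U\psi}(k,\cdot)=U_k\,\widetilde\psi(k,\cdot).
\end{equation}

\subsection{Localization}
\begin{theorem}[{cf.\ \cite[Theorem~2]{HKSS}}]\label{loc}
Suppose that $|E^{(o)}|-|V^{(o)}|\ge1$, or that $T_k$ has an eigenvalue independent of $k$.
Then $U$ has an eigenvector $\psi\in\ell^2(\mathbb{Z}^d\times D^{(o)})$.
For any eigenvector $\psi$ of $U$, localization occurs for every initial state with $\langle\psi,\Psi_0\rangle\ne0$.
\end{theorem}
\begin{proof}
Under either hypothesis, Theorem~\ref{main} provides a number $\lambda$ that is an eigenvalue of every $U_k$.
The orthogonal projection onto $\ker(U_k-\lambda)$ is
\[ \Pi_k=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}(\bar\lambda U_k)^n, \]
so it is bounded and measurable in $k$.
As it never vanishes, the function $k\mapsto\Pi_k\delta_e$ is a non-zero element of $L^2$ for some $e\in D^{(o)}$.
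By Eq.~(\ref{fourier}), its inverse Fourier transform is an eigenvector of $U$.

If localization fails for $\Psi_0$, then the unit vectors $U^n\Psi_0$ tend to zero in each coordinate, and hence weakly.
For any eigenvector $\psi$ we then have $|\langle\psi,\Psi_0\rangle|=|\langle\psi,U^n\Psi_0\rangle|\to0$, that is, $\langle\psi,\Psi_0\rangle=0$.
\end{proof}

\section{Examples}
The three lattices studied in \cite{HKSS} have the following data.
\[
\begin{array}{l|c|c|c}
\text{lattice} & |V^{(o)}| & |E^{(o)}| & \text{eigenvalues of }T_k\\ \hline
\mathbb{Z}^d & 1 & d & (\cos k_1+\dots+\cos k_d)/d\\
\text{triangular} & 1 & 3 & (\cos k_1+\cos k_2+\cos(k_1+k_2))/3\\
\text{hexagonal} & 2 & 3 & \pm|1+\mathrm{e}^{ik_1}+\mathrm{e}^{ik_2}|/3
\end{array}
\]
For almost every $k$ we have $m_{\pm1}=0$.
By Theorem~\ref{main}, each of $1$ and $-1$ is then an eigenvalue of $U_k$ with multiplicity $d-1$, $2$ and $1$, respectively.
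Theorem~\ref{loc} gives localization on $\mathbb{Z}^d$ for $d\ge2$ and on the triangular and hexagonal lattices.
Only the count of vertices and edges is needed, in place of the analysis of critical points and Hessians in \cite[Sect.~4]{HKSS}.

\end{document}
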